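\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\genus}{\mathrm{genus}}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{An Elementary Proof of Spectral Flexibility\\
for Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mangoubi proved that a symplectic product $\TT^2\times M$ carries
compatible Riemannian metrics with arbitrarily large first eigenvalue.
Buhovsky extended this to all closed symplectic manifolds of dimension
at least four. We give a short proof of both theorems. The metrics are
given by one formula, in terms of three vector fields. The estimate of
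the eigenvalue needs only the Poincar\'e inequality on an interval and
one integration by parts.
\end{abstract}

\section{Introduction and Main Results}

Let $\lambda_1(g)$ denote the smallest positive eigenvalue of the
Laplacian of a closed Riemannian manifold. On a surface it is
controlled by the area and the topology.

\begin{theorem}[\cite{hersch,yangyau}]
\label{thm:surfaces}
Every metric $g$ on a closed connected orientable surface $\Sigma$
satisfies $\lambda_1(g)\Area(\Sigma,g)\leq 8\pi(\genus(\Sigma)+1)$.
\end{theorem}

In dimension three and higher, fixing the volume gives no such
bound~\cite{col-dod}. Polterovich~\cite{pol} asked what happens if one
fixes a symplectic form $\omega$ instead. A metric $g$ is called
\emph{compatible} with $\omega$, or \emph{quasi-K\"ahler}, if
$g(v,w)=\omega(v,Jw)$ for some almost complex structure $J$. The
symmetry of $g$ then gives $\omega(Jv,Jw)=\omega(v,w)$. Polterovich
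bounded $\lambda_1$ when $J$ is integrable and $[\omega]$ is rational.
Without integrability, he showed that $\lambda_1$ is unbounded on
products $\TT^4\times M$. Mangoubi reduced the torus factor to $\TT^2$.

\begin{theorem}[\cite{man}]
\label{thm:t2xm}
For every closed symplectic manifold $(M,\omega)$ of positive
dimension, $\lambda_1$ is unbounded on the set of metrics on
$\TT^2\times M$ compatible with $\sigma\oplus\omega$. Here $\sigma$ is
the standard area form of $\TT^2$.
\end{theorem}

He conjectured that no torus factor is needed, and Buhovsky confirmed
this.

\begin{theorem}[\cite{buh}]
\label{thm:general}
On every closed symplectic manifold of dimension $2n\geq4$,
$\lambda_1$ is unbounded on the set of compatible metrics.
\end{theorem}

Mangoubi's proof constructs an isotropic distribution of non-constant
rank and verifies H\"ormander's bracket condition for it. It then uses
the $L^p$ estimates of Rothschild and Stein~\cite{roth-stein} and
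fractional Sobolev embeddings to deal with the set where the rank
drops. Buhovsky's proof avoids this theory, but it is considerably
longer. It builds a metric on a thin spherical shell from a flow which
spreads small caps almost uniformly over the sphere, and it passes to
the whole manifold through a triangulation.

We give a new proof of Theorem~\ref{thm:general}, which contains
Theorem~\ref{thm:t2xm} as a special case. No result of
\cite{pol,man,buh} is used. Besides calculus and linear algebra, we
rely on four textbook facts:
\begin{itemize}
\item Darboux's theorem;
\item compatible metrics exist, and each has volume form
$\omega^n/n!$;
\item on a closed connected oriented manifold, a form of top degree
with zero integral is exact;
\item on a closed connected manifold, $\lambda_1$ is the infimum of
$\int|\nabla u|^2/\int u^2$ over smooth $u\not\equiv0$ of mean zero.
\end{itemize}

\section{Overview of the Main Ideas}
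\label{sec:overview}

From now on $(M,\omega)$ is a closed symplectic manifold of dimension
$2n$. We assume that it is connected, since the components can be
treated one at a time. Integrals, means and divergences refer to a
volume form $\vol$ which is a constant positive multiple of
$\omega^n$. The choice of the constant affects none of the statements.
We write $\|\cdot\|$ for the norm of $L^2(M)$, $\|\cdot\|_S$ for the
norm of $L^2(S)$, and $\bar u$ for the mean of $u$ over $M$.

We consider two properties of a family of smooth vector fields
$X_1,\dots,X_N$ on $M$.
\begin{itemize}
\item[1.] The family is \emph{isotropic} if $\omega(X_k,X_l)\equiv0$
for all $k,l$.
\item[2.] It satisfies a \emph{Poincar\'e inequality} if, for some
$C>0$,
\begin{equation}
\label{eq:P}
\|u-\bar u\|^2\leq C\sum_{k=1}^N\|X_ku\|^2
\qquad\text{for all }u\in C^\infty(M).
\end{equation}
\end{itemize}
Nothing is assumed about the rank of the family or about its brackets.
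Theorem~\ref{thm:general} follows at once from the next two statements.

\begin{theorem}
\label{thm:deform}
If an isotropic family $X_1,\dots,X_N$ satisfies \eqref{eq:P}, then
for every $s>0$ there is a compatible metric $g_s$ with
$\lambda_1(g_s)\geq s/(CN)$.
\end{theorem}

\begin{theorem}
\label{thm:fields}
If $2n\geq4$, then $M$ carries an isotropic family of three vector
fields which satisfies a Poincar\'e inequality.
\end{theorem}

For Theorem~\ref{thm:deform} we shorten all the $X_k$ by a matrix
exponential. It is smooth even where the rank jumps, so no singular
set has to be cut out. For Theorem~\ref{thm:fields} we give a Darboux
cube a quarter twist. Two fields $V,W$ then control a function on the
cube. A third field $Y$, whose divergence is $1$ outside the cube,
extends the control to $M$. The family spans at most a line outside a
neighborhood of the cube, so it does not satisfy H\"ormander's
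condition. In particular, we do not address the conjecture
of~\cite{man} on the existence of isotropic H\"ormander distributions.

Several ideas come from earlier work. Shortening isotropic directions
and then applying \eqref{eq:P} is Polterovich's scheme~\cite{pol},
which follows~\cite{ber-bour}. Allowing the rank to vary is due to
Mangoubi~\cite{man}. Both authors use a field whose direction changes
with one coordinate, as our $W$ does. Working first in a Darboux chart,
and reaching the rest of the manifold by compressing along a vector
field, is Buhovsky's strategy~\cite{buh}. The exponential
parametrization of compatible metrics is standard (see~\cite{blair}).
Section~\ref{sec:poincare} adapts two familiar arguments: the
tensorization of Poincar\'e inequalities, and the proof of Hardy's
inequality by the divergence theorem. What we add is the choice of the
exponent in Section~\ref{sec:deform} and the three fields of
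Section~\ref{sec:fields}, for which \eqref{eq:P} can be checked by
hand.

\section{Proof of Theorem~\ref{thm:deform}}
\label{sec:deform}

\subsection{The Metrics $g_s$}

Fix a compatible metric $g=\omega(\cdot,J\cdot)$, and define smooth
endomorphisms of $TM$ by
\[
Pv=\sum_{k=1}^N g(X_k,v)X_k,\qquad A=P+JPJ .
\]
With respect to $g$, the endomorphism $P$ is symmetric and
non-negative, and $J$ is skew-symmetric. Hence $A$ is symmetric. Also
$JA=JP-PJ=-AJ$. Put
\[
J_s=Je^{-sA},\qquad
g_s(v,w)=\omega(v,J_sw)=g(v,e^{-sA}w).
\]
Then $J_s^2=J^2e^{sA}e^{-sA}=-\mathrm{Id}$, and $g_s$ is symmetric and
positive definite. So $g_s$ is a smooth compatible metric.

\subsection{The Lower Bound for $\lambda_1$}

Fix a point, and let $L$ be the span of the $X_k$ there. For $v\in L$,
isotropy gives $g(X_k,Jv)=-\omega(X_k,v)=0$, so $PJv=0$. Thus $A=P$ on
$L$. Since $P$ preserves $L$, it follows that $e^{-sA}X_k=e^{-sP}X_k$.
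Let $\mu_i$ be the positive eigenvalues of $P$, counted with
multiplicity. There are at most $N$ of them, so
\[
\sum_k g_s(X_k,X_k)=\sum_k g(X_k,e^{-sP}X_k)
=\tr(e^{-sP}P)=\sum_i\mu_ie^{-s\mu_i}\leq\frac Ns .
\]
For $u$ of mean zero, \eqref{eq:P} and the Cauchy--Schwarz inequality
for $g_s$ now give
\[
\int_M u^2\leq C\int_M\sum_k(X_ku)^2
\leq\frac{CN}{s}\int_M|\nabla_{g_s}u|_{g_s}^2 .
\]
The volume form of $g_s$ is a constant multiple of $\vol$. Therefore
$\lambda_1(g_s)\geq s/(CN)$. \qed

\section{Proof of Theorem~\ref{thm:fields}}
\label{sec:fields}

\subsection{A Twisted Cube}

Put $m=2n-1\geq3$. By Darboux's theorem and a dilation, $M$ has a chart
$(z_0,\dots,z_m)$ onto the ball $B=\{|z|<2n\}$ in which
\[
\omega=c\,(\dif z_0\wedge\dif z_1+\dif z_2\wedge\dif z_3+\cdots)
\]
for some constant $c>0$. Choose pairwise disjoint closed intervals
$I_1,\dots,I_m$ in $[0,1]$, all of the same length $\delta>0$. Choose a
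smooth function $\theta:\RR\to\RR$ which equals $\pi/2$ near $I_1$ and
vanishes near $I_2,\dots,I_m$. Define new coordinates
$(x_0,\dots,x_m)$ by
\[
z_1+iz_2=e^{i\theta(x_0)}(x_1+ix_2),\qquad z_j=x_j\quad(j\neq1,2).
\]
This change of variables maps $B$ onto itself and has Jacobian $1$. We
use the coordinates $x$ from now on, write
$\partial_j=\partial/\partial x_j$, and normalize $\vol$ to be Lebesgue
measure on $B$. In these coordinates, consider the cube and the
pairwise disjoint slabs
\[
Q=[0,1]^{m+1}\subset B,\qquad
S_j=I_j\times[0,1]^m\quad(1\leq j\leq m).
\]

Wherever $\theta(x_0)$ is locally constant, we have
$\partial_0=\partial/\partial z_0$ and
\[
\omega(\partial_0,\cdot)=c\,\dif z_1
=c\,(\cos\theta\,\dif x_1-\sin\theta\,\dif x_2).
\]
This form is $-c\,\dif x_2$ near $S_1$, and it is $c\,\dif x_1$ near
the other slabs. Hence
\begin{equation}
\label{eq:slab}
\omega(\partial_0,\partial_j)=0\quad\text{near }S_j,
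\qquad 1\leq j\leq m .
\end{equation}
The twist needs the coordinate $z_2$. This is the only place where the
assumption $2n\geq4$ is used.

\subsection{Three Isotropic Vector Fields}

Fix a smooth function $\rho\geq0$ on $M$, supported in $Q$, with mean
$\bar\rho=1$.

\begin{lemma}
\label{lem:Y}
There is a smooth vector field $Y$ on $M$ with $\DIV Y=1-\rho$ which is
pointwise a multiple of $\partial_0$ on an open set $U$,
$Q\subset U\subset B$.
\end{lemma}

\begin{proof}
The form $(1-\rho)\vol$ has integral zero, so it is exact. Writing a
primitive as $\iota_Z\vol$, we get a vector field $Z$ with
$\DIV Z=1-\rho$. On $B$ write $Z=\sum_{j=0}^mZ^j\partial_j$. Take
$\chi\in C_c^\infty(B)$ equal to $1$ on an open set $U\supset Q$, and
set
\begin{gather*}
G_j(x)=\chi(x)\int_0^{x_0}Z^j(t,x_1,\dots,x_m)\,\dif t,\\
Y=Z+\sum_{j=1}^m
\bigl((\partial_jG_j)\,\partial_0-(\partial_0G_j)\,\partial_j\bigr).
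\end{gather*}
Each term of the sum has compact support in $B$ and divergence zero.
On $U$, the $\partial_j$-component of $Y$ is $Z^j-\partial_0G_j=0$ for
every $j\geq1$.
\end{proof}

By \eqref{eq:slab}, the slabs have pairwise disjoint open neighborhoods
$U_j\subset U$ with $\omega(\partial_0,\partial_j)=0$ on $U_j$. Choose
$\chi_0\in C_c^\infty(U)$ equal to $1$ on $Q$, and
$\chi_j\in C_c^\infty(U_j)$ equal to $1$ on $S_j$. Define
\[
V=\chi_0\,\partial_0,\qquad W=\sum_{j=1}^m\chi_j\,\partial_j ,
\]
extended by zero to $M$. On $U$, both $V$ and $Y$ are multiples of
$\partial_0$, and $\omega(\partial_0,W)=0$. Outside $U$ we have
$V=W=0$. So the family $V,W,Y$ is isotropic.

\subsection{The Poincar\'e Inequality}
\label{sec:poincare}

Let $u\in C^\infty(M)$, and let $a$ be its mean over $Q$.

\medskip
\noindent\textsc{Step 1.} \emph{The fields $V$ and $W$ control $u-a$ on
$Q$.}

Let $E_j$ denote averaging over $x_j\in[0,1]$. It is an orthogonal
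projection of $L^2(Q)$, and for $j\geq1$ also of $L^2(S_j)$. A smooth
function $h$ on $[0,1]$ satisfies
$|h(t)-\int_0^1h|^2\leq\int_0^1|h'|^2$. Apply this on coordinate
segments. Since $V=\partial_0$ on $Q$ and $W=\partial_j$ on $S_j$, we
obtain
\[
\|u-E_0u\|_Q\leq\|Vu\|,\qquad
\|u-E_ju\|_{S_j}\leq\|Wu\|\quad(1\leq j\leq m).
\]
Put $v=E_0u$. For $j\geq1$, the function $(1-E_j)v$ does not depend on
$x_0$. Hence
\begin{align*}
\sqrt\delta\,\|(1-E_j)v\|_Q&=\|(1-E_j)v\|_{S_j}\\
&\leq\|v-u\|_{S_j}+\|(1-E_j)u\|_{S_j}\leq\|Vu\|+\|Wu\| .
\end{align*}
Since $a=E_1\cdots E_mv$, we have the telescoping identity
\[
u-a=(u-v)+\sum_{j=1}^mE_1\cdots E_{j-1}(1-E_j)v .
\]
Projections do not increase norms, so
\begin{equation}
\label{eq:local}
\|u-a\|_Q\leq\Bigl(1+\frac m{\sqrt\delta}\Bigr)
\bigl(\|Vu\|+\|Wu\|\bigr).
\end{equation}

\medskip
\noindent\textsc{Step 2.} \emph{The field $Y$ extends the control to
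$M$.}

Put $f=u-a$. The function $\DIV(f^2Y)=(1-\rho)f^2+2f\,Yu$ has integral
zero. Therefore
\[
\|f\|^2=\int_M\rho f^2-2\int_Mf\,Yu
\leq(\max\rho)\|f\|_Q^2+\tfrac12\|f\|^2+2\|Yu\|^2 .
\]
The mean $\bar u$ is the constant closest to $u$ in $L^2(M)$, so
\[
\|u-\bar u\|^2\leq\|f\|^2\leq2(\max\rho)\|u-a\|_Q^2+4\|Yu\|^2 .
\]
Together with \eqref{eq:local}, this is \eqref{eq:P} for $V,W,Y$.
Theorem~\ref{thm:fields} is proved, and with it
Theorems~\ref{thm:general} and~\ref{thm:t2xm}. \qed

\begin{thebibliography}{9}

\bibitem{ber-bour}
L.~B\'erard-Bergery and J.-P.~Bourguignon,
\emph{Laplacians and Riemannian submersions with totally geodesic
fibres}, Illinois J. Math. \textbf{26} (1982), 181--200.

\bibitem{blair}
D.~E. Blair, \emph{Riemannian Geometry of Contact and Symplectic
Manifolds}, 2nd ed., Progr. Math. 203, Birkh\"auser, 2010.

\bibitem{buh}
L.~Buhovsky, \emph{Unboundedness of the first eigenvalue of the
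Laplacian in the symplectic category}, J. Topol. Anal. \textbf{5}
(2013), 13--56; arXiv:1207.3829.

\bibitem{col-dod}
B.~Colbois and J.~Dodziuk, \emph{Riemannian metrics with large
$\lambda_1$}, Proc. Amer. Math. Soc. \textbf{122} (1994), 905--906.

\bibitem{hersch}
J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de
membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B
\textbf{270} (1970), A1645--A1648.

\bibitem{man}
D.~Mangoubi, \emph{Spectral flexibility of symplectic manifolds
$T^2\times M$}, Math. Ann. \textbf{341} (2008), 1--13;
arXiv:math/0508128.

\bibitem{pol}
L.~Polterovich, \emph{Symplectic aspects of the first eigenvalue},
J. Reine Angew. Math. \textbf{502} (1998), 1--17; arXiv:dg-ga/9705003.

\bibitem{roth-stein}
L.~P. Rothschild and E.~M. Stein, \emph{Hypoelliptic differential
operators and nilpotent groups}, Acta Math. \textbf{137} (1976),
247--320.

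\bibitem{yangyau}
P.~C. Yang and S.-T. Yau, \emph{Eigenvalues of the Laplacian of compact
Riemann surfaces and minimal submanifolds}, Ann. Scuola Norm. Sup. Pisa
Cl. Sci. (4) \textbf{7} (1980), 55--63.

\end{thebibliography}

\end{document}
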